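# Determine the Complete Non-Markovian Process with Intervening Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projective measurements span only part of the operations on a qubit. They are therefore taken to give a restricted process tensor and only bounds on the non-Markovianity. We prove that for a finite environment this restriction disappears in long sequences. Let a qubit interact by a fixed unitary with a $D$-level environment, starting from any joint state of rank $r$. At each step it is either measured along a Pauli axis or left alone. For $n\ge 36rD^3$ steps, exactly one physical process tensor has the resulting statistics, even when all environments and all dynamics are admitted as alternatives. The uniqueness is robust to errors, and it extends to periodic and to almost all time-dependent interactions. Among time-independent Lindblad models, measurements at $8D^2$ consecutive times fix the complete tensor at every length, and we give an explicit finite-sample guarantee. In both cases the non-Markovianity is determined exactly, with no re-preparation and no ancilla.

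## I. Introduction

An open quantum system is Markovian when its environment passes no information from one time step to the next. Otherwise its future depends on how it was treated in the past. The process tensor records this dependence in full [1, 2], and the correlations in its Choi state quantify the memory [3].

Measuring a process tensor calls for interventions on the system. Projections span 9 of the 16 dimensions of qubit operations, so linear inversion gives only a restricted tensor [4, 5]. Xiang *et al.* measured such a tensor for a three-time-step process in a superconducting processor [6]. Since it was under-determined, they quantified the memory by minimizing over its positive completions, which in general gives a lower bound.

Later work has followed two routes. One keeps restricted control and obtains upper and lower bounds [7], or an estimate trained on full tomography [8]. The other obtains the complete tensor by enlarging the control, with measurement followed by independent re-preparation [9] or with a coherent ancilla qubit [10]. Ref. [10] leaves open what restricted probes can identify.

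Here we show that projections already determine the complete tensor for two broad classes of dynamics. For a closed finite environment, the projection statistics admit a single physical completion (Theorem 1). The alternatives are unrestricted, so the conclusion does not rest on trusting a model of the environment. For a dissipative environment, the statistics identify the process among all finite time-independent Lindblad models of the given size (Theorem 2). Counterexamples show where the hypotheses are needed. Compared with Ref. [6], we use longer sequences and allow measurements to be skipped. All results are theoretical.

The closest work to Theorem 2 is that of Luchnikov *et al.* [11]. They fitted a Lindblad model to projective records and found numerically that it predicts the effect of a gate (see also [12]). To our knowledge, it has not been proved that such records fix the process. Rigorous identification is known for memoryless processes from projective data [13], and for a finite closed environment under full control with ancillas [14].

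## II. Open Quantum Dynamics Described by Projection Correlators

A qubit S is accessible at times $t=0,\dots,n$. To define the Choi state $\Upsilon$, move S into a register $o_t$ at each $t<n$ and replace it by half of a Bell pair, whose other half is $i_t$. The final system is $o_n$. We call the resulting normalized state of $2n+1$ qubits an *$n$-step process*. Its non-Markovianity [3, 6] is the relative entropy

$$
\mathcal N(\Upsilon)=\mathcal D\Big(\Upsilon\,\Big\|\,\Upsilon_{o_0}\otimes\bigotimes_{t<n}\Upsilon_{i_to_{t+1}}\Big). \tag{1}
$$

We use the realization theorem [1, 2]. Every positive and causal $\Upsilon$ is generated by a pure state $\Omega$ of S and some finite environment, with joint unitaries $U_1,\dots,U_n$ between consecutive times. Given such a realization, put $V_t=U_t\cdots U_1$ and $V_0=I$, and define

$$
\sigma_{a,t}=V_t^\dagger(\sigma_a\otimes I)V_t,\qquad a\in\{x,y,z\}.
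$$

We call $u=(a,t)$ a *letter*. A *history* is a unit vector $\sigma_{u_k}\cdots\sigma_{u_1}\Omega$, with $k\ge0$, whose letters $u_1,\dots,u_k$ have strictly increasing times.

Expand the Kraus operators of any interventions, and the final observable, in Pauli matrices. Every expectation value then becomes a linear combination of inner products of histories. Hence **$\Upsilon$ is a fixed linear function of the Gram matrix of the histories.**

In one run, the experimenter measures a Pauli operator at each of some chosen times and does nothing else. A *correlator* is the mean of the product of a subset of the outcomes $\pm1$. For $P_\pm=(I\pm\sigma_u)/2$, define

$$
\begin{aligned}
J_u(X)&=P_+XP_+-P_-XP_-=\tfrac12(\sigma_uX+X\sigma_u),\\
K_u(X)&=P_+XP_++P_-XP_-=\tfrac12(X+\sigma_uX\sigma_u).
\end{aligned}\tag{2}
$$

The map $J_u$ describes a measurement whose outcome enters the product [15], and $K_u$ one whose outcome is ignored. The correlators are thus the traces of strictly time-ordered products of these maps applied to $|\Omega\rangle\langle\Omega|$. They supply at most $4\cdot7^n$ linear constraints on the $4\cdot16^n$ Pauli coefficients of $\Upsilon$.

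## III. Results

### 1. Recurrence of a Closed Environment

A *window* is a set of $L$ consecutive times in $\{0,\dots,n\}$. We call a realization *$L$-recurrent* if the real span of the operators $\sigma_u$ in a window is the same for every window. Each $\sigma_u$ can then be expanded in the letters of any window.

**Lemma 1.** Let the unitaries act on S and a $D$-level environment.

(a) If $U_{t+p}=U_t$ for all $t$, the realization is $4pD^2$-recurrent.

(b) For Haar-almost every $(U_1,\dots,U_n)$, it is $4D^2$-recurrent.

*Proof.* (a) Since $V_{t+p}=V_tV_p$, we have $\sigma_{a,t+p}=V_p^\dagger\sigma_{a,t}V_p$. Conjugation by $V_p$ is invertible on the Hermitian operators, a real space of dimension $4D^2$. By the Cayley–Hamilton theorem, any $4D^2$ consecutive powers of this map span all its integer powers. A window of length $4pD^2$ contains $4D^2$ consecutive members of each residue class modulo $p$, which proves the claim.

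(b) The unitaries $V_1,\dots,V_n$ are independent and Haar distributed. The conjugates of $\sigma_z\otimes I$ span the traceless Hermitian operators. By analyticity, a random conjugate lies in a given proper subspace of them with probability zero. So the $4D^2-1$ or more random operators $\sigma_{z,t}$ in each window almost surely span all traceless Hermitian operators. ∎

### 2. Uniqueness of the Complete Process Tensor

**Theorem 1.** Let the $n$-step process $\Upsilon$ have an $L$-recurrent realization on a space of total dimension $\kappa$, with

$$
n+1\ge(4\kappa+1)L. \tag{3}
$$

Let $\Upsilon'$ be any $n$-step process whose correlators differ from those of $\Upsilon$ by at most $\varepsilon\le1$. Then

$$
\|\Upsilon'-\Upsilon\|_1\le C\varepsilon^{1/4},
$$

where $C$ depends only on the realization of $\Upsilon$. In particular, equal correlators imply $\Upsilon'=\Upsilon$.

A rank-$r$ state of S and a $D$-level environment can be purified with $\kappa=2Dr$. By Lemma 1, the theorem applies to **every** interaction of period $p$ and **every** initial state once $n\ge36\,prD^3$. It applies to almost every time-dependent interaction once $n\ge36\,rD^3$.

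The proof uses recurrence to move measurements in time, so that noncommuting measurements act as if they were made at a single step. We borrow two standard ideas. One is the certification of operator relations by vanishing norms, from self-testing [16]. The other is the closure of a moment matrix at finite rank [17].

*Proof.* Choose any realization of $\Upsilon'$ and mark its objects with primes. All implied constants depend only on the unprimed realization.

*Step 1: linear relations pass to the primed process.* Suppose that $\sum_uc_u\sigma_u=0$, with real $c_u$ and all letters at times $\ge t$. We claim that

$$
\Big\|\sum_uc_u\sigma'_u\eta'\Big\|=O(\sqrt\varepsilon) \tag{4}
$$

for every history $\eta'$ whose letters precede time $t$.

The squared norm is $\sum_{u,v}c_uc_v\operatorname{Re}\langle\eta'|\sigma'_u\sigma'_v|\eta'\rangle$. If $u$ and $v$ have the same time, the real part is $\delta_{uv}$. If $u$ is earlier than $v$, it is $\operatorname{Tr}J'_vJ'_u(|\eta'\rangle\langle\eta'|)$. Moreover, conjugation by $\sigma'_w$ is the map $2K'_w-\mathrm{id}$. Hence $|\eta'\rangle\langle\eta'|$ arises from $|\Omega'\rangle\langle\Omega'|$ by a time-ordered product of such maps, all before $t$.

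The squared norm is therefore a fixed linear combination of correlators, counting the constant 1 as the empty correlator. This combination vanishes for $\Upsilon$, so it is $O(\varepsilon)$ for $\Upsilon'$. This proves (4).

*Step 2: late letters can be put in any order.* Let $Z$ be the last window. By (3), it is preceded by disjoint windows $I_1<\dots<I_{4\kappa}$. For each letter $u$ in $Z$ and each $j$, fix a real expansion of $\sigma_u$ in $I_j$ and define its primed counterpart:

$$
\sigma_u=\sum_{v\text{ in }I_j}c^j_{uv}\sigma_v,\qquad Q'_{j,u}=\sum_{v\text{ in }I_j}c^j_{uv}\sigma'_v.
$$

Let $u_1,\dots,u_k$ be letters in $Z$, in arbitrary order and possibly repeated. For any $j_1<\dots<j_k$ we claim that

$$
\sigma'_{u_k}\cdots\sigma'_{u_1}\Omega'=Q'_{j_k,u_k}\cdots Q'_{j_1,u_1}\Omega'+O(\sqrt\varepsilon). \tag{5}
$$

The case $k=0$ is trivial. Assume (5) for $k-1$ and multiply by the unitary $\sigma'_{u_k}$. The vector $Q'_{j_{k-1},u_{k-1}}\cdots Q'_{j_1,u_1}\Omega'$ is a fixed combination of histories that precede $I_{j_k}$. The expansion of $\sigma_{u_k}$ in $I_{j_k}$ involves no letter earlier than $I_{j_k}$. Step 1 thus lets us replace $\sigma'_{u_k}$ by $Q'_{j_k,u_k}$ on this vector, which gives (5).

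*Step 3: nested anticommutators agree in any order.* Let $k\le4\kappa$. For $\Lambda\subseteq\{1,\dots,k\}$, let $\sigma'_\Lambda$ be the product of the $\sigma'_{u_i}$ with $i\in\Lambda$, larger indices standing to the left. Then

$$
\operatorname{Tr}J'_{u_k}\cdots J'_{u_1}(|\Omega'\rangle\langle\Omega'|)=2^{-k}\sum_\Lambda\langle\sigma'_{\Lambda^c}\Omega'|\sigma'_\Lambda\Omega'\rangle. \tag{6}
$$

Apply (5) to both vectors in each term, always placing $u_i$ in the window $I_i$. The operators $Q'_{i,u_i}$ are Hermitian, so the sum becomes their nested anticommutator. By multilinearity, (6) equals

$$
\sum_{v_1,\dots,v_k}c^1_{u_1v_1}\cdots c^k_{u_kv_k}\operatorname{Tr}J'_{v_k}\cdots J'_{v_1}(|\Omega'\rangle\langle\Omega'|)+O(\sqrt\varepsilon).
$$

Here $v_i$ lies in $I_i$, so each trace is a correlator. The unprimed version of this identity holds exactly. Therefore (6) agrees with its unprimed value up to $O(\sqrt\varepsilon)$.

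*Step 4: ordinary products agree.* Take the three letters of one time, and let $(a,b,c)$ be a cyclic permutation of $(x,y,z)$. From (2),

$$
[J_a,J_b](X)=\tfrac14\big[[\sigma_a,\sigma_b],X\big]=\tfrac i2[\sigma_c,X].
$$

It follows that

$$
\sigma_cX=\big(J_c-i[J_a,J_b]\big)(X). \tag{7}
$$

This uses only the Pauli algebra, so it holds in both realizations. Apply (7) to each factor of a product of $l\le2\kappa$ letters in $Z$. The expectation of the product becomes a fixed combination of expressions (6) with $k\le4\kappa$. Hence

$$
\langle\Omega'|\sigma'_{u_l}\cdots\sigma'_{u_1}|\Omega'\rangle=\langle\Omega|\sigma_{u_l}\cdots\sigma_{u_1}|\Omega\rangle+O(\sqrt\varepsilon). \tag{8}
$$

*Step 5: the primed space contains a copy of the unprimed dynamics.* Let $G_l$ be the span of the vectors $w\Omega$, where $w$ is a product of at most $l$ letters in $Z$. These spaces grow strictly until they become constant, and their dimension is at most $\kappa$. So $G=G_{\kappa-1}$ is invariant under the letters in $Z$. By recurrence it is invariant under all letters, and it contains every history.

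Choose a basis $w_i\Omega$ of $G$, where each $w_i$ has at most $\kappa-1$ letters and $w_1=I$. Define a linear map $F$ by $Fw_i\Omega=w_i'\Omega'$. For unit vectors $\xi,\zeta\in G$ and $u$ in $Z$,

$$
\langle F\xi|F\zeta\rangle=\langle\xi|\zeta\rangle+O(\sqrt\varepsilon),\qquad \|\sigma'_uF\xi-F\sigma_u\xi\|=O(\varepsilon^{1/4}). \tag{9}
$$

The first estimate follows directly from (8). For the second, write $\sigma_uw_i\Omega=\sum_j\beta_jw_j\Omega$. Then $\|\sigma'_uw'_i\Omega'-\sum_j\beta_jw'_j\Omega'\|^2$ is a fixed combination of the expectations (8), and its unprimed value is zero. It is therefore $O(\sqrt\varepsilon)$.

*Step 6: the copy contains all histories.* We show by induction on the number of letters that every history satisfies

$$
\eta'=F\eta+O(\varepsilon^{1/4}). \tag{10}
$$

This holds for $\Omega$. Suppose it holds for $\eta$, and let $u$ be later than all letters of $\eta$. If $u$ lies in $Z$, then (9) gives (10) for $\sigma_u\eta$. Otherwise $u$ precedes $Z$, and we expand $\sigma_u=\sum_{v\text{ in }Z}c_v\sigma_v$. By (4), the induction hypothesis and (9),

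$$
\sigma'_u\eta'=\sum_vc_v\sigma'_v\eta'+O(\sqrt\varepsilon)=F\sum_vc_v\sigma_v\eta+O(\varepsilon^{1/4})=F\sigma_u\eta+O(\varepsilon^{1/4}).
$$

By (9) and (10), the two Gram matrices of histories differ by $O(\varepsilon^{1/4})$. By Sec. II, so do the two Choi states. ∎

The hypothesis concerns only $\Upsilon$, which may be a fitted model. If a recurrent model satisfying (3) reproduces the correlators of a device within $\varepsilon$, then the device's complete tensor is within $C\varepsilon^{1/4}$ of that model. This holds whatever the real environment is. We have not bounded $C$ polynomially, and it may be large.

As an example, continue the CNOT–CZ process of Ref. [6] periodically, with S as the control. Then $V_4=\sigma_z\otimes I$ commutes with both gates, so $\sigma_{a,t+4}=\pm\sigma_{a,t}$. Thus $L=\kappa=4$, and any $n\ge67$ is sufficient.

Theorem 1 also holds for a register of qubits, with Pauli strings as letters and their two-outcome projections as measurements. In Step 1, an equal-time term is then a constant or, up to sign, the expectation of one string. In Step 4, each string belongs up to sign to a triple obeying the Pauli algebra. The rest of the proof is unchanged.

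### 3. Tomography with a Dissipative Environment

A *stationary model* consists of a state $\rho$ of S and an environment of dimension at most $D$, together with one joint channel $T$ applied at every step. We call it *invertible* if $T$ is invertible as a linear map. Every Lindblad evolution $T=e^{\tau\mathcal L}$ is invertible, with $\det T=e^{\tau\operatorname{Tr}\mathcal L}$. Put

$$
m=8D^2,\qquad W=m\lceil m\ln(2m)\rceil .
$$

**Theorem 2.** Consider two invertible stationary models.

(a) Suppose their outcome distributions agree whenever a Pauli operator is measured at each of the times $0,\dots,m-1$. Then their complete process tensors agree for every number of steps.

(b) Suppose $|\det T|,|\det T'|\ge g$. Suppose also that their correlators with at most $2n+1$ measurements, up to time $n(W+1)$, differ by at most $\varepsilon$. Then their $n$-step processes satisfy

$$
\tfrac12\|\Upsilon-\Upsilon'\|_1\le\big(32\sqrt W/g^2\big)^n\varepsilon. \tag{11}
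$$

Part (a) skips no measurement, so it uses exactly the kind of restricted tensor measured in Ref. [6]. The constant in (b) involves no spectral gap or coupling strength, and $g=1$ for unitary models.

For (b) we need a stable way to extrapolate a delay to zero. We use a truncated Blaschke product, a device familiar from bounds on inverse matrices (see [18] for that problem).

**Lemma 2.** Let $M$ be an invertible real matrix of size at most $m$, with eigenvalues in the closed unit disk. There are real numbers $c_j$ such that

$$
\sum_{j=1}^Wc_jM^j=I,\qquad \sum_j|c_j|\le\frac{4\sqrt W}{|\det M|}.
$$

*Proof.* Put $s=1-1/m$ and $k=\lceil m\ln(2m)\rceil$, so that $s^k\le1/(2m)$. Taking the eigenvalues $\lambda$ with algebraic multiplicity, define

$$
q(z)=\prod_\lambda\Big[(1-z/\lambda)\sum_{l=0}^{k-1}(s\bar\lambda z)^l\Big].
$$

This polynomial is real, has degree at most $W$, and satisfies $q(0)=1$. By the Cayley–Hamilton theorem, $q(M)=0$.

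For $|z|=1$, put $w=\bar\lambda z$. The factor belonging to $\lambda$ has modulus

$$
\frac1{|\lambda|}\,\frac{|1-w|}{|1-sw|}\,\big|1-(sw)^k\big|\le\frac1{|\lambda|}\,\frac2{1+s}\Big(1+\frac1{2m}\Big).
$$

Here we used that $(1-w)/(1-sw)$ maps the unit disk onto the disk with diameter $[0,2/(1+s)]$. Both $(2/(1+s))^m$ and $(1+1/(2m))^m$ are at most 2. Thus $|q|\le4/|\det M|$ on the unit circle. Write $q=1-\sum_jc_jz^j$. Parseval's identity and the Cauchy–Schwarz inequality give the bound. ∎

*Proof of Theorem 2.* We work in the Schrödinger picture, on the direct sum of the two spaces of Hermitian operators. Its real dimension is at most $m$. Put

$$
\hat T=T\oplus T',\qquad\hat\rho=\rho\oplus\rho',\qquad f(X\oplus X')=\operatorname{Tr}X-\operatorname{Tr}X'.
$$

Maps on S act on both summands. They have the basis $E_{\mu\nu}(X)=\frac12\sigma_\mu\otimes\operatorname{Tr}_{\rm S}[\sigma_\nu X]$, where $\mu,\nu\in\{0,x,y,z\}$ and $\sigma_0=I$. These multiply as matrix units, and

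$$
J_a=E_{0a}+E_{a0},\qquad K_a=E_{00}+E_{aa}. \tag{12}
$$

(a) Let $R_k$ be the span of the vectors $\hat TA_j\cdots\hat TA_1\hat\rho$ with $0\le j\le k$, where each $A_i$ is one of the six maps (12). These spaces grow strictly until they become constant, as in the classical equivalence test for weighted automata [19]. So $R=R_m$ is invariant under each $\hat TA$. Since $f\hat T=f$, the hypothesis says that $f$ vanishes on $R$.

The average map

$$
\Delta=\tfrac13\sum_aK_a=E_{00}+\tfrac13\sum_aE_{aa}
$$

is invertible. Hence $\hat T\Delta$ is invertible and maps $R$ onto $R$. It follows that $R$ is invariant under $(\hat T\Delta)^{-1}\hat TA=\Delta^{-1}A$. These maps are

$$
E_{00}+3E_{aa}\qquad\text{and}\qquad E_{0a}+3E_{a0}.
$$

The product of two different maps of the first kind is $E_{00}$. Multiplying a map of the second kind by $E_{00}$ on either side isolates $E_{0a}$ and $E_{a0}$. Finally, $E_{ab}=E_{a0}E_{0b}$.

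So $R$ is invariant under all operations on S, and also under $\hat T=(\hat T\Delta)\Delta^{-1}$. Every sequence of interventions therefore produces a vector in $R\subseteq\ker f$. All probabilities agree, and so do the process tensors.

(b) Up to signs from transposition, the Pauli expectation values of $\Upsilon$ are

$$
\operatorname{Tr}\big[\sigma_\beta\,TE_{\mu_{n-1}\nu_{n-1}}\cdots TE_{\mu_0\nu_0}(\rho)\big]. \tag{13}
$$

For $a\ne b$, Eq. (12) gives

$$
E_{00}=K_aK_b,\quad E_{a0}=J_aK_b,\quad E_{0a}=K_bJ_a,\quad E_{ab}=J_aJ_b,\quad E_{aa}=J_aJ_a-K_aK_b.
$$

Thus each $E_{\mu\nu}$ is a signed sum of at most two products $AB$ of measured maps.

The eigenvalues of a channel lie in the closed unit disk, so Lemma 2 applies to $\hat T$. It gives $AB=\sum_jc_jA\hat T^jB$, with the same coefficients for both models and $\sum_j|c_j|\le4\sqrt W/g^2$. Substitution turns (13) into a combination of correlators of the stated kind, with total absolute weight at most $(8\sqrt W/g^2)^n$.

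Each of the $4^{2n+1}$ Pauli expectation values therefore differs between the models by at most $(8\sqrt W/g^2)^n\varepsilon$. By the Cauchy–Schwarz inequality, $\|\Upsilon-\Upsilon'\|_1$ is at most the Euclidean norm of these differences. This gives (11). ∎

The proof uses only the settings in the following protocol.

> **Algorithm: tomography of the complete $n$-step tensor, with error $\delta$ and failure probability $\alpha$**
>
> 1. Set $\varepsilon=\delta\,\big(g^2/(32\sqrt W)\big)^n$.
> 2. Choose delays $j_0,\dots,j_{n-1}\in\{1,\dots,W\}$ and $2n+1$ Pauli axes.
> 3. For $t=0,\dots,n-1$: measure, wait $j_t$ steps, measure, and wait one step. Then measure once more.
> 4. Run each choice $\lceil8\varepsilon^{-2}\ln(12(36W)^n/\alpha)\rceil$ times.
> 5. Return the process of any stationary model with $|\det T|\ge g$ whose correlators lie within $\varepsilon/2$ of the sample means.

There are $3(9W)^n$ settings and $6(36W)^n$ correlators. Suppose the true model belongs to the class. By Hoeffding's inequality and a union bound, it passes step 5 with probability at least $1-\alpha$. In that event, (11) shows that the output is within trace distance $\delta$ of the true process. The total number of runs is

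$$
O\!\left[(96W/g^2)^{2n}\,\delta^{-2}\big(n\ln W+\ln(1/\alpha)\big)\right].
$$

For fixed $n$, this is polynomial in $D$ and $1/g$, with the usual $\delta^{-2}$ dependence on accuracy. We make no claim about the running time of the fit in step 5.

### 4. Exact Non-Markovianity and Its Limits

Let $\mathcal N_-$ and $\mathcal N_+$ be the minimum and maximum of (1) over all physical processes with given correlators. The first is the multi-step analogue of the quantifier of Ref. [6]. The pair is the analogue of the bounds of Ref. [7].

**Corollary.** Under the hypothesis of Theorem 1,

$$
\mathcal N_-=\mathcal N(\Upsilon)=\mathcal N_+ .
$$

If the correlators are known only within $\varepsilon$, both bounds converge to $\mathcal N(\Upsilon)$ as $\varepsilon\to0$.

*Proof.* The quantity (1) is a sum of marginal entropies minus the total entropy, so it is continuous. Apply Theorem 1. ∎

Since $\Upsilon$ itself is fixed, so is every process conditioned on earlier operations, such as those studied in Ref. [6]. Four examples show the role of the hypotheses.

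**Without any hypothesis, extensive memory can be hidden.** Memory hidden from measurements in one fixed basis is known [20]. The following memory is hidden from projections along all axes.

Let S and a memory bit start with the same uniformly random $\sigma_z$ value $e=\pm1$. Each step reads the $\sigma_z$ value $b$ of S and draws $c=\pm1$ with probability

$$
w(c|e,b)=\tfrac12+\tfrac14c(e-b). \tag{14}
$$

It then writes $c$ into both S and the memory.

Suppose S is measured before the step. The joint probability of the rank-one outcome $P$ and the values $e,b$ is $\frac12\langle e|P|e\rangle\langle b|P|b\rangle$. This is symmetric in $e$ and $b$, so $c$ is uniform given the outcome. If S is not measured, then $b=e$ and $c$ is again uniform. The initial state is thus restored at every step, and all outcomes are independent fair coins. A fully depolarizing Markov process has the same statistics, so $\mathcal N_-=0$.

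The Choi state is classical. The bits $o_0,i_0,\dots,i_{n-1}$ are independent and uniform, and $o_{t+1}$ is drawn from $w(\cdot|o_t,i_t)$. The total entropy is $(n+1)\ln2+\frac n2\ln2$. Each pair $(i_t,o_{t+1})$ agrees with probability $1/4$, so its entropy is $\ln2+h(1/4)$, where $h$ is the binary entropy. Therefore

$$
\mathcal N=n\big[h(\tfrac14)-\tfrac12\ln2\big]=\tfrac{3n}4\ln\tfrac43 .
$$

Both models are stationary, so invertibility cannot be dropped from Theorem 2.

**The sequence length must grow with $D$.** Take an environment of three qubits and an $n$-level clock, so that $D=8n$. Label qubit states by their $\sigma_z$ values, and start in $2^{-1/2}\sum_e|e\rangle|e,1,1\rangle|0\rangle$. Let $Y$ be a unitary extending the isometry

$$
|b\rangle|e,1,1\rangle\mapsto\sum_c\sqrt{w(c|e,b)}\,|c\rangle|e,b,c\rangle .
$$

The fixed interaction applies $Y$ if the clock reads 0, and then advances the clock modulo $n$. Over $n$ steps, this process is one step of (14) followed by identities. So $\mathcal N=\frac34\ln\frac43$, while $\mathcal N_-=0$. For fixed interactions and pure initial states, the worst-case length needed for uniqueness therefore lies between $\Omega(D)$ and $O(D^3)$.

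**With dissipation, a model class is needed.** Consider a maximally mixed qubit that is fully depolarized with probability $\gamma\in(0,1)$ at each step. This is an invertible stationary model. Replace the depolarizing branch of its first step by (14), with the memory bit prepared as above and discarded afterwards. The correlators do not change, but $o_0$ and $o_1$ become correlated. So Theorem 2 cannot be extended to arbitrary alternatives.

**Unitary gates cannot replace the projections.** Let the interaction be a SWAP with one environment qubit. Start either in a Bell state or in the maximally mixed state. After any sequence of gates on S, the final system state is $I/2$ in both cases. Yet the one-step values of $\mathcal N$ are $2\ln2$ and $0$. Gate sequences with a final readout never separate these processes, whereas Theorem 1 determines each of them.

## IV. Conclusion

Intervening projections are incomplete at a single time step, but long sequences of them can determine the whole process. For a closed finite environment with fixed, periodic or generic interactions, the projection statistics have a unique physical completion once the length reaches a polynomial in the environment dimension and the period. Minimizing over completions then gives the exact non-Markovianity. For Lindblad environments, projections identify the complete tensor within that class, with an explicit bound on the number of runs.

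Three questions remain open. The necessary length is known only to lie between $\Omega(D)$ and $O(D^3)$. The robustness constant of Theorem 1 needs a practical bound. We also do not know whether Theorem 1 holds when no measurement may be skipped, as Theorem 2(a) does.
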